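\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dagw}{\operatorname{dagw}}
\newcommand{\kw}{\operatorname{kw}}
\newcommand{\ow}{\operatorname{ow}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\np}{\textup{NP}}
\newcommand{\pspace}{\textup{PSPACE}}
\newcommand{\gap}{\textup{GapDAGW}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Approximating DAG-width is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amiri, Kreutzer and Rabinovich proved that computing DAG-width exactly is
\pspace-complete, and that DAG decompositions may need super-polynomially many
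bags even if a small additive error is allowed. We consider multiplicative errors.

We show that approximating DAG-width within a factor $1+\eps$ is
\pspace-complete for some constant $\eps>0$. Unless $\np=\pspace$, this is best
possible up to the value of the constant, as we also show that approximation
within the factor $69$ is in \np. The same proof bounds DAG-width linearly in
Kelly-width.

The short certificates cannot be DAG decompositions. For graphs with $n$
vertices and DAG-width at most $k$, decompositions of width $(2-\eps)k$ may need
$n^{\Omega(k)}$ bags, and no bound of the form $g(k)n^{O(1)}$ holds for
decompositions of width $o(k\log k)$.
\end{abstract}

\section{Introduction}

Tree width is useful in algorithms for two reasons. Many hard problems become
tractable once a decomposition of small width is given, and such a decomposition
can be found in fixed-parameter tractable time. Several measures have been
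proposed to obtain the same benefits for directed graphs, among them directed
tree width~\cite{JRST}, DAG-width~\cite{BDHKO} and Kelly-width~\cite{HK}.
DAG-width is the number of cops needed to capture a visible robber who runs along
directed paths, when the cops may never give back ground.

Berwanger et al.~\cite{BDHKO} showed that a graph with $n$ vertices and
DAG-width $k$ has an optimal decomposition with $n^{O(k)}$ bags. Amiri, Kreutzer
and Rabinovich~\cite{AKR} proved that deciding the exact value of DAG-width is
\pspace-complete. They also showed that polynomial size is not always
achievable, even at width $k+k^{1-\eps}$. They asked for fixed-parameter
algorithms that compute decompositions of width $O(k)$, and they suggested
comparing DAG-width with Kelly-width, which can be decided in \np.

Three earlier results bear on approximation. Kintali, Kothari and
Kumar~\cite{KKK} gave a polynomial-time algorithm with ratio $O(\log^{3/2}n)$.
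Bonnet~\cite{Bonnet} recently proved that approximating tree width within any
constant factor is \np-hard, and this carries over to DAG-width. Kaiser,
Kreutzer, Rabinovich and Siebertz~\cite{KKRS} introduced weakly monotone
strategies, which have descriptions of polynomial size, and converted them into
monotone strategies with quadratically many cops. This gives short certificates
for DAG-width up to a quadratic error, and a quadratic bound on DAG-width in
terms of Kelly-width. They expected that the loss could be made linear.

We show here that \pspace-hardness survives a constant factor, but not every
constant factor unless $\np=\pspace$. For $c\ge1$, let $\gap_c$ be the problem of
distinguishing, for a graph $G$ and a number $k$, between $\dagw(G)\le k$ and
$\dagw(G)>ck$. We prove that $\gap_{1+\eps}$ is \pspace-complete for some
$\eps>0$ (Theorem~\ref{thm:pspace}), and that $\gap_c$ is in \np\ for every
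$c\ge69$ (Theorem~\ref{thm:np}). By Bonnet's theorem the latter problems are
\np-complete. We do not determine where between these constants the complexity
changes.

For the size of decompositions we obtain unconditional lower bounds. Below the
factor $2$, the bound $n^{O(k)}$ is tight (Corollary~\ref{cor:two}). For every
constant factor, and even for width $o(k\log k)$, the number of bags cannot be
bounded by $g(k)n^{O(1)}$ (Corollary~\ref{cor:nofpt}). Hence the fixed-parameter
algorithms asked for in~\cite{AKR} do not exist. Finally, Hunter and
Kreutzer~\cite{HK} conjectured that DAG-width and Kelly-width lie within constant
factors of each other. We prove one of the two inequalities and refute the other
(Theorem~\ref{thm:kelly}).

Our lower bounds use an idea from~\cite{AKR} and from the non-monotonicity
examples of Kreutzer and Ordyniak~\cite{KO}: the robber makes the cops place a
guard and then runs past it, so that the guard has to stay. Those constructions
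rely on the cops having few spare members. The main work is to force such guards
when there are many.

\section{DAG-Width and Cops and Robber Games}

\subsection{Preliminaries}

Graphs are finite and directed, without loops or parallel edges. In a clique all
edges are present in both directions. Components are strongly connected
components. When we add edges from a set $A$ to a set $B$, we add all such edges.

For a vertex set $A$, the \emph{boundary} $\partial A$ is the set of vertices
outside $A$ that have an in-neighbour in $A$. For every fixed $X$, the function
\begin{equation}\label{eq:submod}
 A\mapsto|\partial A\cup(X\setminus A)|=|A\cup\partial A\cup X|-|A|
\end{equation}
is submodular, being a coverage function minus a modular one. In particular,
$A\mapsto|\partial A|$ is submodular.

We say that $\gap_c$ is in \np\ if some language in \np\ contains all its
positive instances and none of its negative instances.

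\subsection{The DAG-Width Game}

A \emph{DAG decomposition} of $G$ is an acyclic graph $D$ together with
\emph{bags} $B_d\subseteq V(G)$, for $d\in V(D)$, that cover $V(G)$ and satisfy
the following conditions. Here $B_{\ge d}$ is the union of the bags reachable
from $d$.
\begin{enumerate}
\item If $b$ lies on a path from $a$ to $c$, then $B_a\cap B_c\subseteq B_b$.
\item If $d$ is a source, then $\partial B_{\ge d}=\emptyset$.
\item If $(a,b)$ is an edge, then $\partial(B_{\ge b}\setminus B_a)\subseteq B_a\cap B_b$.
\end{enumerate}
Its \emph{width} is the size of a largest bag, and the \emph{DAG-width}
$\dagw(G)$ is the least possible width.

A position of the game consists of a set $C$ of vertices occupied by cops and a
vertex outside $C$ occupied by the robber. His \emph{territory} $T$ is the set of
vertices he can reach in $G-C$. Thus $\partial T\subseteq C$. At the start
$C=\emptyset$ and the robber chooses any vertex. In each round the cops
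\emph{announce} their next set $C'$, which must contain $\partial T$. The robber
then moves to any vertex of $T\setminus C'$, and he is captured if there is none.
The condition $\partial T\subseteq C'$ is the usual monotonicity requirement. It
ensures that the territory never grows. We say that $k$ cops win if they can
force a capture while announcing only sets of size at most $k$.

\begin{theorem}[Berwanger et al.~\cite{BDHKO}]\label{thm:game}
We have $\dagw(G)\le k$ if and only if $k$ cops win on $G$. Every DAG
decomposition yields a winning strategy in which each announced set is a bag.
\end{theorem}

Call a vertex \emph{exposed} if it lies in $T\cup\partial T$. We use the
following immediate consequences of the rules throughout.

\begin{observation}
\begin{enumerate}[(a)]
\item The robber can move to every exposed vertex that is not announced. An
exposed vertex that carries a cop is announced again.
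\item A robber in a clique can stay in it until a set containing the whole clique
is announced.
\item If the robber is in $A$ and $\partial A$ is occupied, then $T\subseteq A$.
If $G[T]$ is acyclic, one further cop captures him by repeatedly landing on his
vertex.
\end{enumerate}
\end{observation}

\section{The Basic Construction}\label{sec:basic}

A \emph{cut game} $\Gamma$ consists of an acyclic graph $H$ and non-empty lists
$\mathcal L_1,\dots,\mathcal L_r$ of subsets of $V(H)$. A set $P$ \emph{blocks}
$X$ if it meets every path of $H$ from $X$ to a sink, including paths of length
zero. The players are called Requester and Cutter. Initially $P=\emptyset$. In
round $i$, Requester names a set $X\in\mathcal L_i$, and Cutter adds vertices to
$P$ so that $P$ blocks $X$. The \emph{value} $\val(\Gamma)$ is the least final
size of $P$ that Cutter can guarantee.

For $K\ge1$ we turn $\Gamma$ into a graph $G_K(\Gamma)$. We start with a rooted
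tree. Its \emph{spine} is a path beginning at the root, divided into consecutive
segments $Q_1,\dots,Q_{r+1}$ of $K$ vertices each. For every $i\le r$ and
$X\in\mathcal L_i$, a path $B_{i,X}$ of $K$ vertices, called a \emph{branch},
hangs below the last vertex of $Q_i$. The graph $G_K(\Gamma)$ consists of $H$, the
tree vertices, and the following edges:
\begin{enumerate}[(E1)]
\item from each tree vertex to all its proper descendants and to its $K$ nearest
proper ancestors (to all of them if there are fewer);
\item from the spine to $V(H)$;
\item from $B_{i,X}$ to $X$;
\item from the sinks of $H$ to $Q_{r+1}$.
\end{enumerate}
A \emph{window} is a downward path of $K$ tree vertices. Every window is a clique.

\begin{lemma}\label{lem:upper}
$\dagw(G_K(\Gamma))\le K+\val(\Gamma)+1$.
\end{lemma}

\begin{proof}
The cops follow an optimal strategy of Cutter and keep the current set $P$
occupied. They also occupy a window of the spine, starting with $Q_1$. They
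\emph{slide} it by occupying the next vertex and then releasing the top one. Let
$w$ be the last vertex of the window. The cops maintain that the robber is in $H$
or on a proper descendant of $w$. The boundary of this set lies in the window.
A branch attached to $w$ can be entered only from $w$ and its ancestors. Hence the
cops can slide along the spine whenever the robber is in no such branch.

When the window is $Q_i$ with $i\le r$, the cops play round $i$ of $\Gamma$. They
take $X$ as the request if the robber is in $B_{i,X}$, and an arbitrary request if
he is in no branch attached to $w$. They occupy Cutter's answer. Afterwards the
robber is either in $B_{i,X}$ or in no branch attached to $w$. In the second case
the cops continue along the spine.

In the first case, let $H'$ be the set of vertices reachable from $X\setminus P$
in $H-P$. It contains no sink of $H$, so the territory lies in $B_{i,X}\cup H'$.
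The cops slide the window down the branch until the territory lies in $H'$.

If the first case never occurs, the window arrives at $Q_{r+1}$ and the territory
lies in $H$. Either way the territory ends up acyclic, and one further cop
captures the robber.
\end{proof}

The next lemma says that fewer than $2K$ cops cannot avoid playing the cut game.

\begin{lemma}\label{lem:lower}
Let $\sigma$ be a winning strategy for fewer than $2K$ cops on $G_K(\Gamma)$. Then
Cutter has a strategy such that, for each of its final sets $P$, some set
announced by $\sigma$ contains $P\cup Q_{r+1}$.
\end{lemma}

\begin{proof}
Cutter simulates a play against $\sigma$ in which the robber starts in $Q_1$.
Phase $i\le r$ begins with the robber in $Q_i$. Let $X$ be the request in round
$i$, put $B=B_{i,X}$, and let $\pi$ be the path $Q_{i+1}\cdots Q_{r+1}$.

The robber stays in $Q_i$ until a set containing $Q_i$ is announced. To this and
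every later announcement $C'$ of the phase he reacts as follows. If $C'$ blocks
$X$, he moves to $Q_{i+1}$ and the phase ends. Otherwise he moves to a vertex of
$B$. To see that these moves are possible, we show that at each such announcement
\begin{enumerate}[(i)]
\item all vertices of $B$, $\pi$ and $H$ are exposed, and
\item $C'$ contains neither $B$ nor a window of $\pi$.
\end{enumerate}
At the first announcement, (i) follows from (E1) and (E2). Property (ii) holds
because $Q_i\subseteq C'$ and $|C'|<2K$.

Suppose that (i) and (ii) hold, that $C'$ does not block $X$, and that the robber
moves to $B\setminus C'$. Let $T$ be his new territory. By (E3) it contains a sink
of $H$, and by (E4) and (ii) it contains a vertex of $Q_{r+1}$. The $K$ nearest
ancestors of a vertex of $\pi$ below $Q_{i+1}$ form a window of $\pi$, so one of
them is free. The robber can therefore climb to $Q_{i+1}$. Thus $T$ meets $B$ and
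$Q_{i+1}$, which gives (i) for the next announcement.

The territory $T$ is disjoint from $Q_i$. Hence the $K$ nearest ancestors of the
top vertex of $T\cap B$ lie in $\partial T$. They form a window disjoint from
$\pi$. Likewise, the $K$ nearest ancestors of the top vertex of $T\cap Q_{i+1}$
lie in $\partial T$ and form a window disjoint from $B$. The next announcement
contains both windows. It cannot contain two disjoint windows, so it satisfies~(ii).

As $\sigma$ is winning, the phase ends. Cutter answers with $C'\cap V(H)$, where
$C'$ is the last announcement of the phase. All of $H$ is exposed throughout the
play, so no cop ever leaves $H$ and these answers form an increasing sequence.
After phase $r$, the robber stays in $Q_{r+1}$ until a set containing $Q_{r+1}$ is
announced. This set also contains Cutter's final set.
\end{proof}

\begin{corollary}\label{cor:value}
$\min\{2K,\,K+\val(\Gamma)\}\le\dagw(G_K(\Gamma))\le K+\val(\Gamma)+1$.
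\end{corollary}

\section{Big DAG Decompositions}

A cut game in which Cutter has no choices already gives large decompositions.

\begin{theorem}\label{thm:two}
For all integers $1\le r\le K$ and $M\ge1$ there is a graph with at most $4rKM$
vertices and DAG-width at most $K+r+1$ such that every DAG decomposition of width
less than $2K$ has at least $(rM/K)^r$ bags.
\end{theorem}

\begin{proof}
Let $H$ consist of $r$ groups of $M$ isolated vertices, and let $\mathcal L_i$
list the singletons of the $i$-th group. The value is $r$, so
$\dagw(G_K(\Gamma))\le K+r+1$. The graph has $(r+1)K+rM(K+1)\le4rKM$ vertices.

Consider a decomposition of width less than $2K$. By Theorem~\ref{thm:game} and
Lemma~\ref{lem:lower}, each of the $M^r$ transversals of the groups lies in a bag
that also contains $Q_{r+1}$. Such a bag has fewer than $K$ vertices in $H$. By
the inequality of arithmetic and geometric means, it contains at most $(K/r)^r$
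transversals.
\end{proof}

\begin{corollary}\label{cor:two}
Fix $0<\eps<1$. For every sufficiently large $k$ there are arbitrarily large
graphs of DAG-width at most $k$ for which every DAG decomposition of width at most
$(2-\eps)k$ has $n^{\Omega(k)}$ bags, where $n$ is the number of vertices. There
are also such graphs with $n=O(k^2)$ that need $2^{\Omega(\sqrt n)}$ bags.
\end{corollary}

\begin{proof}
Put $r=\lfloor\eps k/4\rfloor$ and $K=k-r-1$. For large $k$ we have
$2K>(2-\eps)k$ and $r/K\ge\eps/5$, so at least $(\eps M/5)^r$ bags are needed. For
the first claim take any $M\ge k$, so that $n\le4M^3$. For the second take
$M=\lceil10/\eps\rceil$.
\end{proof}

\section{Allowing Any Constant Factor}

With $2K+1$ cops on $G_K(\Gamma)$, a request can be ignored: the cops leave one
window on the spine and search the branch with the others. In this section we
nest requests so that some request has to be served. We also make it expensive
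to lock the robber out before serving it.

Fix integers $h,r\ge1$ and put
\[
 \Lambda=3^{h-1}(h+1)r,\qquad z=h\Lambda,\qquad K=rz .
\]
Take a complete ternary tree with $h$ levels and attach $(h+1)r$ leaves to each
node of its bottom level. The resulting tree $\Theta$ has $\Lambda$ leaves. Its
\emph{blow-up} has a set $Z_p$ of $K$ vertices for each inner node $p$ and a set
$Z_\ell$ of $z$ vertices for each leaf $\ell$. Sets of adjacent nodes are joined in
both directions. During a play on a graph containing the blow-up, a node is
\emph{alive} if its set meets the territory, and \emph{dead} otherwise. Dead nodes
stay dead. The following is a weighted form of the classical lower bound for
searching ternary trees~\cite{Parsons}.

\begin{lemma}\label{lem:ternary}
Suppose that in some part of a play all leaves of $\Theta$ are alive at the
beginning, all are dead at the end, and at most $hr$ of them die in any round. Then
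$|\partial T|\ge hK$ at some time.
\end{lemma}

\begin{proof}
Call a subtree \emph{split} if it contains a living leaf of $\Theta$ and at least
$r$ dead leaves of $\Theta$. The sets of a split subtree contain at least $K$
vertices of $\partial T$. Indeed, if the subtree has a dead inner node, then it
has one with a living neighbour, and the set of that node lies in $\partial T$.
Otherwise the sets of its dead leaves lie in $\partial T$, and $rz=K$.

We show that the subtree rooted at an inner node of height $j$ is, at some time,
split and contains $jK$ vertices of $\partial T$. For $j=1$, take the first time
at which at least $r$ of its leaves are dead. Fewer than $(h+1)r$ are dead at
that time. For $j>1$, let $s_1\le s_2\le s_3$ be the times obtained for the three
children. At time $s_2$, the node together with the first and third subtrees is
split. This contributes $K$ vertices in addition to the $(j-1)K$ in the second
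subtree. The case $j=h$ proves the lemma.
\end{proof}

For $s\ge0$ and real $N\ge1$ we now define a graph $G_s(N)$. It has a \emph{root}
with edges to all other vertices. The graph $G_0(N)$ consists of the root and
$\lceil N\rceil$ out-neighbours. Put $\alpha_s=(s+1)^{1/h}$. For $s\ge1$, define
\[
 p_0=0,\qquad p_{j+1}=\alpha_{s-1}p_j+(\alpha_s-\alpha_{s-1})\quad(0\le j<h).
\]
This sequence is increasing, and
$p_h\le h\alpha_{s-1}^{h-1}(\alpha_s-\alpha_{s-1})\le\alpha_s^h-\alpha_{s-1}^h=1$.
Let $\mathcal R$ be the rooted tree of depth $h$ in which each node of depth $j<h$
has $\lceil N^{p_{j+1}-p_j}\rceil$ children. It has between $N^{p_j}$ and
$2^hN^{p_j}$ nodes of depth $j$.

For each node $u$ of $\mathcal R$, the graph $G_s(N)$ has a clique $B_u$ of $K$
vertices. If $u$ has depth $j<h$, it also has a \emph{cell} $D_u$. The cell
consists of a blow-up of $\Theta$ and, for each leaf $\ell$ of this blow-up,
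\begin{itemize}
\item a vertex $x_{\ell,w}$ for each child $w$ of $u$, and
\item $hK$ disjoint copies of $G_{s-1}(N^{1-p_j})$, called the \emph{copies at $\ell$}.
\end{itemize}
Let $A_u$ be the union of the cliques and cells of $u$ and its descendants. For
every node $u$, every child $w$ of $u$ and every leaf $\ell$ of $D_u$, we add the
edges
\begin{enumerate}[(F1)]
\item from $B_u$ to $A_u\setminus B_u$;
\item from $A_w$ to $x_{\ell,w}$;
\item from $x_{\ell,w}$ to $Z_\ell$, and from $Z_\ell$ to $B_u$;
\item from $Z_\ell$ to the copies at $\ell$, and from these copies to $x_{\ell,w}$.
\end{enumerate}
The root of $G_s(N)$ is any vertex in the clique of the root of $\mathcal R$. For
fixed $h,r,s$, induction shows that $G_s(N)$ has $\Theta(N)$ vertices.

\begin{lemma}\label{lem:nested-upper}
$\dagw(G_s(N))\le3K+2sz$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. Let $s\ge1$. The set $\partial A_u$ consists of the
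vertices $x_{\ell,w}$ where $w$ is $u$ or an ancestor of $u$, other than the root.
If $u$ has depth $j$, there are $j\Lambda\le z$ of them.

Suppose that the robber is in $A_u$ and that the cops occupy $\partial A_u$. They
add $B_u$, which captures him if $u$ is a leaf. If he is now in $A_w$ for a child
$w$, they add all vertices $x_{\ell,w}$. If he is still in $A_w$ after this, they
release $B_u$ and continue with $w$.

In all other cases the robber is confined to $D_u$. The cops keep $B_u$ and the at
most $z$ occupied vertices of the form $x_{\ell,w}$. With $2K$ further cops they
follow him down the blow-up of $\Theta$, occupying the set of a child before
releasing that of its parent. Eventually they occupy a set $Z_\ell$, and the robber
is on a vertex $x_{\ell,w}$ or in a copy at $\ell$. They now release $B_u$ and the
sets of inner nodes, which leaves at most $2z$ cops. If he is in a copy, they play
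the inductive strategy there. He can leave the copy only to a vertex $x_{\ell,w}$.
All out-neighbours of that vertex are occupied, so he is then captured in the next
round. In total, $\max\{3K+z,\ 2z+3K+2(s-1)z\}$ cops suffice.
\end{proof}

\begin{lemma}\label{lem:nested-lower}
Let $G'$ be a copy of $G_s(N)$ in a graph $G$, and let $\sigma$ be a winning
strategy for fewer than $hK$ cops on $G$. Consider a play consistent with $\sigma$
that has reached a position with the robber on the root of $G'$ and no cop in $G'$.
Then there are at least $h^{-s}N^{\alpha_s}$ subsets of $V(G')$ each of which is
contained in a set announced by $\sigma$ in some continuation, before the robber
has left $G'$.
\end{lemma}

\begin{proof}
For $s=0$, each out-neighbour of the root gives such a singleton. Either it is
announced at once, or the robber moves there and waits.

Let $s\ge1$ and fix a path $u_0,\dots,u_h$ from the root to a leaf of $\mathcal R$.
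In each round let the robber move to the first clique $B_{u_j}$ that meets
$T\setminus C'$. As $\sigma$ wins, there is a first announcement $C'$ for which no
such clique exists. Suppose that the robber is then in $B_{u_j}$. The cliques
$B_{u_i}$ with $i\ge j$ are exposed, so they lie in $C'$. Those with $i<j$ are
disjoint from $T$. Since $|C'|<hK$, some $B_{u_i}$ with $i<j$ is not contained in
$C'$. By (F3), all leaves of $D_{u_i}$ are dead.

These leaves were all alive at the beginning. By Lemma~\ref{lem:ternary}, more than
$hr$ of them died in a single earlier round. Let $C''$ be the announcement of that
round. As $|C''|<hrz$, one of these leaves $\ell$ satisfies
$Z_\ell\not\subseteq C''$. Put $w=u_{i+1}$. By (F1) and (F2), the vertex
$x_{\ell,w}$ is an out-neighbour of every vertex in the cliques of our path. If it
were not in $C''$, the leaf $\ell$ would have stayed alive by (F3). So
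$x_{\ell,w}\in C''$.

Let the robber deviate in that round. The leaf $\ell$ is still alive, so the $hK$
copies at $\ell$ are exposed. One of them is disjoint from $C''$, and he moves to
its root. By (F4), the cop on $x_{\ell,w}$ has to stay as long as the robber is in
this copy. Induction gives at least $h^{-(s-1)}N^{(1-p_i)\alpha_{s-1}}$ subsets of
the copy, and we add $x_{\ell,w}$ to each of them.

Call a node $w$ \emph{good} if it arises in this way from some path. Different good
nodes give different sets, because the added vertex determines $w$. Every path from
the root to a leaf contains a good node. Hence, for some $i<h$, at least a fraction
$1/h$ of the nodes of depth $i+1$ are good. The number of sets is therefore at least
\[
 h^{-s}N^{p_{i+1}+(1-p_i)\alpha_{s-1}}=h^{-s}N^{\alpha_s}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:any}
For all integers $h,q\ge1$ there are a number $k$ with $h\le k\le(4q)^{2h}$ and an
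infinite class of graphs of DAG-width at most $k$ such that, for the $n$-vertex
graphs in the class, every DAG decomposition of width less than $hk/5$ has
$\Omega(n^q)$ bags.
\end{theorem}

\begin{proof}
Take $r=q^h$ and $k=5K=5h(h+1)3^{h-1}q^{2h}\le(4q)^{2h}$. By
Lemma~\ref{lem:nested-upper}, the graphs $G_r(N)$ have DAG-width at most $k$. A bag
with fewer than $hK$ vertices has at most $2^{hK}$ subsets. By
Theorem~\ref{thm:game} and Lemma~\ref{lem:nested-lower}, a decomposition of width
less than $hK$ has at least $2^{-hK}h^{-r}N^{\alpha_r}$ bags. Here $\alpha_r\ge q$
and $n=\Theta(N)$.
\end{proof}

\begin{corollary}\label{cor:nofpt}
Let $f(k)=o(k\log k)$. There are no function $g$ and constant $c$ such that every
$n$-vertex graph of DAG-width at most $k$ has a DAG decomposition of width at most
$f(k)$ with at most $g(k)n^c$ bags. In particular, no fixed-parameter algorithm
outputs DAG decompositions whose width is within a constant factor of the optimum.
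\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:any} with a fixed $q>c$. For large $h$ we have
$hk/5\ge k\log k/(10\log(4q))>f(k)$.
\end{proof}

\section{Approximating DAG-Width is PSPACE-complete}

We reduce from the gap version of quantified satisfiability. As usual, a quantified
formula is viewed as a game in which an existential and a universal player assign
the variables in the order of the prefix. The following is the hardness of
MAX Q3SAT, in the form given by probabilistically checkable debates with perfect
completeness.

\begin{theorem}[Condon, Feigenbaum, Lund and Shor~\cite{CFLS}]\label{thm:cfls}
There is a constant $0<\delta<1$ for which the following problem is \pspace-hard.
Given a fully quantified conjunction $\varphi$ of $m$ clauses with three literals
each, distinguish the case that $\varphi$ is true from the case that the universal
player can force at least $\delta m$ clauses to be false.
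\end{theorem}

We may assume that every variable occurs and, by repeating all clauses, that
$m>7/\delta$. We encode the value of an existential variable by a choice between a
small cut and a larger cut further downstream, as in a rent-or-buy problem.

The graph $H$ of the cut game $\Gamma_\varphi$ has three vertices $u_o,w_o,w'_o$ for
each occurrence $o$ of a variable, and three isolated \emph{extra} vertices for each
clause. For a variable $x$, let $U_x$ be the set of the vertices $u_o$, and $W_x$ the
set of the vertices $w_o,w'_o$, where $o$ ranges over the occurrences of $x$. For
each existential $x$ we add the edges from $U_x$ to $W_x$. There are no other edges.

First there is one round for each variable, in the order of the prefix. Its list is
$\{U_x\}$ if $x$ is existential and $\{U_x,W_x\}$ if $x$ is universal. Then there is
one round for each clause, with two possible requests.
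\begin{itemize}
\item The \emph{neutral request} consists of the vertices $w_o$ for the three
occurrences in the clause, and two extra vertices of the clause.
\item The \emph{test} consists of both $w_o$ and $w'_o$ for each negative
occurrence in the clause, and one extra vertex of the clause for each positive
occurrence.
\end{itemize}

\begin{lemma}\label{lem:formula}
If $\varphi$ is true, then $\val(\Gamma_\varphi)\le8m$. If the universal player can
force $\delta m$ false clauses, then $\val(\Gamma_\varphi)\ge(8+\delta)m$.
\end{lemma}

\begin{proof}
Given an assignment and one request for each clause, let $P^*$ be the union of these
requests, the sets $U_x$ for true $x$, and the sets $W_x$ for false $x$. We count
$P^*$ clause by clause.

Under the neutral request, an occurrence contributes $u_o,w_o$ if its variable is
true, and $w_o,w'_o$ if it is false. With the extra vertices, the clause
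contributes~$8$.

Under the test, a negative occurrence contributes $2$ if its variable is false and
$3$ if it is true. A positive occurrence, together with its extra vertex,
contributes $2$ if its variable is true and $3$ if it is false. So the clause
contributes $6$ plus the number of its false literals. This is at most $8$ for a
true clause, and it is $9$ for a false clause.

Suppose that $\varphi$ is true. For universal $x$, Cutter reads the request $U_x$ as
true and $W_x$ as false, and adds the requested set. For existential $x$ he follows
the winning strategy, adding $U_x$ for true and $W_x$ for false. Both sets block
$U_x$. In the clause rounds he adds the requested set. His final set is $P^*$, and
$|P^*|\le8m$.

In the second case Requester follows the strategy of the universal player, requesting
$U_x$ for true and $W_x$ for false. These vertices are sinks, so they must be added
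to $P$. After the round of an existential variable $x$, the set $P$ contains $U_x$ or
$W_x$, since otherwise an edge between them is not blocked. Requester reads $x$ as
false if $W_x\subseteq P$ and as true otherwise. He then tests the false clauses and
makes the neutral request for the others. These requests consist of sinks, so the
final set contains $P^*$. We have $|P^*|\ge8m+\delta m$.
\end{proof}

\begin{theorem}\label{thm:pspace}
There is a constant $\eps>0$ such that $\gap_{1+\eps}$ is \pspace-complete.
\end{theorem}

\begin{proof}
Even the exact problem is in \pspace~\cite{AKR}. For hardness, map $\varphi$ to the
graph $G=G_{9m}(\Gamma_\varphi)$ and the number $k=17m+1$. This takes polynomial
time. We apply Corollary~\ref{cor:value} and Lemma~\ref{lem:formula}. If $\varphi$ is
true, then $\dagw(G)\le k$. In the other case of Theorem~\ref{thm:cfls},
\[
 \dagw(G)\ge\min\{18m,(17+\delta)m\}=(17+\delta)m>(1+\delta/20)k,
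\]
where the last step uses $\delta m>7$. So $\eps=\delta/20$ works.
\end{proof}

\section{Large Factors Are in NP}\label{sec:np}

By Corollary~\ref{cor:nofpt}, a short certificate for a constant factor
approximation cannot be a DAG decomposition. We use a linear order of the vertices
instead. The definition is modelled on the weakly monotone strategies of~\cite{KKRS}.

\subsection{Order Width}

Fix a linear order and identify the vertex set $V$ with $\{1,\dots,n\}$. Write
$V_i=\{i,\dots,n\}$, so that $V_{n+1}=\emptyset$. For a vertex $v$, let $e(v)$ be the
least $e\ge v$ such that no edge leads from $V_{e+1}$ to $\{v,\dots,e\}$. Put
$R_v=\{v,\dots,e(v)\}$. By minimality, $u\in R_v$ implies $R_u\subseteq R_v$.

The order has \emph{width at most $k$} if for every $v$ there is a set $U_v$ with
\[
 R_v\subseteq U_v\subseteq V_v\qquad\text{and}\qquad|\partial U_v|<k .
\]
For a given order this can be checked by $n$ minimum vertex cut computations. The
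\emph{order width} $\ow(G)$ is the least width of an order.

We use the description of Kelly-width by elimination orders~\cite{HK}, with the order
reversed. For a linear order $\prec$, let $U_v^\prec$ be the set of vertices reachable
from $v$ along paths on which no vertex precedes $v$. The \emph{Kelly-width} $\kw(G)$
is the least $k$ such that some order satisfies $|\partial U_v^\prec|<k$ for all $v$.

\begin{lemma}\label{lem:ow}
$\ow(G)\le\dagw(G)$ and $\ow(G)\le\kw(G)$.
\end{lemma}

\begin{proof}
List the components of $G$ so that all edges between them go forward. Order each
component $R$ recursively: choose a vertex $v_R\in R$, put it first, and treat
$G[R]-v_R$ in the same way. Each set $R$ in this recursion becomes an interval that
begins with $v_R$, and every backward edge leads from some set $R'$ to its vertex
$v_{R'}$. This has two consequences. First, $R_{v_R}\subseteq R$. Second, a path that
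starts in $R$ and avoids the vertices $v_{R'}$ with $R'\supsetneq R$ stays in $V_{v_R}$.

It therefore suffices to choose $v_R$ and a set $U\supseteq R$ with $|\partial U|<k$
such that all of $U$ is reachable from $R$ by such paths. If $\prec$ witnesses
$\kw(G)\le k$, take the $\prec$-first vertex of $R$ as $v_R$, and let $U=U^\prec_{v_R}$.

Now suppose that $k$ cops win. We may assume that they add at most one cop per round.
Indeed, a move to $C'$ can be carried out by dropping to $\partial T$ and adding the
other vertices of $C'$ one at a time, and the robber still ends in $T\setminus C'$.
Along the recursion we maintain a winning position in which the robber is in $R$, and
his territory contains $R$ but no $v_{R'}$ with $R'\supsetneq R$. Let him wait until a
vertex of $R$ is announced. Call this vertex $v_R$, and let $U$ be the territory at that
moment. The announced set contains $\partial U\cup\{v_R\}$, so $|\partial U|<k$. The
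robber can now move to any component of $G[R]-v_R$, which provides the positions for
the next step.
\end{proof}

Our goal is the converse inequality, up to a constant factor. From now on we fix an
order of width at most $k$ and sets $U_v$ as above.

The order suggests a strategy. The cops occupy the smallest vertex of the territory,
and from time to time they replace the accumulated cops by a small cut. While the cut
is being placed, the robber may run past it, and the new cops are then stuck. We keep
the stuck cops spread out in the following sense. A set $J$ is \emph{$t$-thin} if
\[
 |J\cap F|\le14\,|\partial F|\qquad\text{for all }F\subseteq V_t .
\]
This property is preserved by taking subsets of $J$, by increasing $t$, and by adding
vertices smaller than $t$ to $J$.

\subsection{Cuts That Preserve Thinness}

\begin{lemma}\label{lem:chain}
Let $J$ be $t$-thin and $X\subseteq V$. There are sets
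$V=A_{t-1}\supseteq A_t\supseteq\dots\supseteq A_{n+1}=\emptyset$, with
$A_i\subseteq V_i$ for $i\ge t$, such that the sets
$Y_i=\partial A_i\cup(X\setminus A_i)$ have the following properties.
\begin{enumerate}[(a)]
\item $|Y_i|\le|X|+|J|/12$ for all $i$.
\item $J\cup Y_{i-1}\cup Y_i$ is $i$-thin for $t\le i\le n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find sets $H_i$ beyond which the thinness inequality has slack. The function
used for this is the dual of a minimum cost flow problem, but the argument is
self-contained.

For $d\colon V\to\{0,1,2,\dots\}$, let $\hat d(v)$ be the maximum of $d$ over $v$ and
its in-neighbours, and put $\ell_d(v)=\hat d(v)-d(v)$. Let
$c(\ell)=\max\{0,14\ell-2\}$. On the non-negative integers $c$ is convex, with
increments $12,14,14,\dots$ Define
\[
 \Phi(d)=\sum_{v\in J}d(v)-\sum_{v\in V}c(\ell_d(v)).
\]
With $F_s=\{v:d(v)\ge s\}$ we have $\sum_v\ell_d(v)=\sum_{s\ge1}|\partial F_s|$. If $d$
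vanishes outside $V_t$, thinness gives
\[
 \Phi(d)\le2n+\sum_{s\ge1}\bigl(|J\cap F_s|-14|\partial F_s|\bigr)\le2n .
\]
As $\Phi$ is integer-valued, for each $i\ge t$ it has a maximiser $d_i$ among the
functions that vanish outside $V_i$.

Write $\vee$ and $\wedge$ for the pointwise maximum and minimum. At each vertex,
\[
 \ell_{d\vee d'}=(\hat d\vee\hat d')-(d\vee d'),\qquad
 \ell_{d\wedge d'}\le(\hat d\wedge\hat d')-(d\wedge d').
\]
The two right-hand sides lie between $\ell_d$ and $\ell_{d'}$ and have the sum
$\ell_d+\ell_{d'}$. Since $c$ is convex and non-decreasing,
$\Phi(d\vee d')+\Phi(d\wedge d')\ge\Phi(d)+\Phi(d')$. For $i>t$, the function
$d_i\vee d_{i-1}$ vanishes outside $V_{i-1}$, so $d_i\wedge d_{i-1}$ is also a maximiser
for $i$. Hence we may assume that $d_t\ge d_{t+1}\ge\cdots$. Let $H_i$ be the support
of $d_i$.

Subtracting $1$ from $d_i$ on $H_i$ lowers $\ell_{d_i}$ by one on $\partial H_i$ and
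leaves it unchanged elsewhere. Maximality gives
\begin{equation}\label{eq:hot}
 12\,|\partial H_i|\le|J| .
\end{equation}
Adding $1$ to $d_i$ on a set $F\subseteq V_i$ can raise $\ell_{d_i}$ only on
$\partial F$, and only by one. Outside $H_i\cup\partial H_i$ we have $\ell_{d_i}=0$, so
there $c$ rises by at most $12$. Maximality gives
\begin{equation}\label{eq:slack}
 |J\cap F|\le14\,|\partial F|-2\,\bigl|\partial F\setminus(H_i\cup\partial H_i)\bigr|
 \qquad(F\subseteq V_i).
\end{equation}

For $i\ge t$, let $A_i$ minimise the submodular function~\eqref{eq:submod} subject to
$H_i\subseteq A_i\subseteq V_i$. For $i>t$, the set $A_i\cup A_{i-1}$ is feasible for
$i-1$, and $A_i\cap A_{i-1}$ is feasible for $i$. By submodularity the intersection is
again a minimiser, so we may assume $A_i\subseteq A_{i-1}$. Comparing $A_i$ with $H_i$
and using~\eqref{eq:hot} proves (a). Note that $Y_{t-1}=\emptyset$.

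For (b), let $F\subseteq V_i$ and $j\in\{i-1,i\}$ with $j\ge t$. Replacing $A_j$ by
$A_j\cup F$ removes $Y_j\cap F$ from $Y_j$ and adds $\partial F\setminus(A_j\cup Y_j)$.
Since $A_j$ is a minimiser and contains $H_i$,
\[
 |Y_j\cap F|\le|\partial F\setminus(A_j\cup Y_j)|
 \le\bigl|\partial F\setminus(H_i\cup\partial H_i)\bigr| .
\]
Adding these inequalities to~\eqref{eq:slack} proves (b).
\end{proof}

The cops use these cuts to approach the boundary of a target set $U$. They advance
along the chain with two fronts, one inside $U$ and one outside. Wherever the robber
is, one of the fronts can move, unless the two have met.

\begin{lemma}\label{lem:sweep}
Let $T\subseteq V_t$ be the current territory and let $U\subseteq V$. Let $A_i,Y_i$ be
as in Lemma~\ref{lem:chain} with $X=\partial U$, and suppose that $|Y_i|\le m$ for all
$i$. Then $|\partial T|+4m+1$ cops can capture the robber or reach a territory $T'$ of
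the following kind. For some $i$ with $t-1\le i\le n$ we have $T'\subseteq V_{i+1}$
and, with $N=Y_i\cup Y_{i+1}\cup(\{i\}\cap V_t)$, one of the following holds.
\begin{enumerate}[(i)]
\item $T'\subseteq U$ and $\partial T'\cap U\subseteq\partial T\cup N$.
\item $\partial T'\subseteq\partial T\cup N$, and the robber has visited a vertex
outside $U$ during these moves.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t-1\le i\le j\le n+1$ put
\[
 P(i,j)=(A_i\cap U)\cup(A_j\setminus U),\qquad
 Z(i,j)=(Y_i\cap U)\cup(Y_j\setminus U).
\]
We claim that $\partial P(i,j)\subseteq Z(i,j)$. Let $y\in\partial P(i,j)$. If $y\in U$,
then $y\notin A_i$, and $y\in\partial A_i$ because $P(i,j)\subseteq A_i$. If $y\notin U$,
then $y\notin A_j$, and $y$ has an in-neighbour in $A_j$ or in $U$. So $y\in Y_j$.

In \emph{state} $(i,j)$, where $j\le n$, the territory lies in $P(i,j)$ and the cops
announce
\[
 C(i,j)=\partial T\cup Z(i,j)\cup Z(i+1,j+1).
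\]
Here $T$ is the initial territory. The first state is $(t-1,t-1)$, for which $P(i,j)=V$.
After the robber's move there are three cases.
\begin{enumerate}
\item He is in $P(i,j+1)$. As $Z(i,j+1)$ is occupied, his territory lies in this set. If
$j=n$, the cops stop. Otherwise they pass to state $(i,j+1)$.
\item He is not in $P(i,j+1)$, and $i<j$. Then he is in $A_j\setminus U\subseteq P(i+1,j)$.
As $Z(i+1,j)$ is occupied, the cops can pass to state $(i+1,j)$.
\item He is not in $P(i,j+1)$, and $i=j$. Then he is outside $U$, and the cops stop.
\end{enumerate}
The next announcement is legal. In Case~1, a released vertex lies in $Y_j\setminus U$ and
hence outside $P(i,j+1)$. It is also outside $Z(i,j+1)$, which stays occupied. So it is
not in the boundary of the territory. In Case~2, a released vertex lies in $Y_i\cap U$,
and the same argument applies to $P(i+1,j)$.

Each change of state increases $i+j$, so the cops eventually stop. The territory then
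lies in $A_i$. In Case~1 it lies in $P(i,n+1)\subseteq U$, and all cops in $U$ are on
$\partial T\cup Y_i\cup Y_{i+1}$. In Case~3 all cops are on this set. If $i=t-1$, the
territory already lies in $V_{i+1}$. Otherwise the cops achieve this by also occupying
the vertex $i$.
\end{proof}

\subsection{Choosing the Target}

Call a set $W$ \emph{safe} if $|\partial W|<k$ and for every $v$ there is a set $U$ with
$R_v\cap W\subseteq U\subseteq V_v\cap W$ and $|\partial U|<k$. The set $V$ is safe. The
next lemma is an uncrossing argument of the kind familiar from monotonicity
proofs~\cite{BS}.

\begin{lemma}\label{lem:safe}
If $W$ is safe and $a\in V$, then there is a safe set $U$ with
$R_a\cap W\subseteq U\subseteq V_a\cap W$.
\end{lemma}

\begin{proof}
Let $U$ minimise $|\partial U|$ subject to these inclusions. Then $|\partial U|<k$. For
$v\le a$, the set $U$ itself is a witness in the definition of safety. For $v>a$, let $U'$
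be a witness for $v$ and $W$. The set $U\cup U'$ satisfies the inclusions for $a$, so
$|\partial(U\cup U')|\ge|\partial U|$. Submodularity gives
$|\partial(U\cap U')|\le|\partial U'|<k$. Thus $U\cap U'$ is a witness for $v$ and $U$.
\end{proof}

\begin{lemma}\label{lem:pivot}
Let $T\subseteq V$ be non-empty and $t=\min T$. If $J\subseteq\partial T$ is $t$-thin and
$|J|\ge10k$, then there is a vertex $a$ with $t\in R_a$ and $10k\le|J\cap R_a|\le24k$.
\end{lemma}

\begin{proof}
Call $a$ an \emph{ancestor} if $t\in R_a$. The intervals of the ancestors are nested. A
vertex $y<t$ with an in-neighbour in $V_t$ is an ancestor, by the definition of $e(y)$. In
particular, all vertices of $J$ below $t$ are ancestors.

Let $a_1$ be the smallest ancestor. A vertex in the boundary of $V_{e(a_1)+1}$ would lie
outside $R_{a_1}$, so it would be a smaller ancestor. This boundary is therefore empty, and
thinness gives $J\cap V_{e(a_1)+1}=\emptyset$. Hence $J\subseteq R_{a_1}$.

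Let $a$ be the largest ancestor with $|J\cap R_a|\ge10k$. If $a=t$, then
$|J\cap R_a|\le|J\cap U_t|\le14k$. Otherwise let $b$ be the next ancestor and put
$F=U_a\cap V_{e(b)+1}$. A vertex of $\partial F\cap U_a$ lies in $\{a,\dots,e(b)\}$ but
not in $R_b$. So it is an ancestor smaller than $b$, which means that it equals $a$. Thus
$|\partial F|\le k$ and $|J\cap F|\le14k$. Finally,
$J\cap R_a\subseteq\{a\}\cup R_b\cup F$ and $|J\cap R_b|<10k$.
\end{proof}

\begin{theorem}\label{thm:linear}
Every graph $G$ satisfies $\ow(G)\le\dagw(G)\le69\ow(G)$.
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:ow}. For the second, the cops maintain a safe set
$W$ containing the territory $T$ such that, with $t=\min T$,
\[
 J=\partial T\cap W\text{ is $t$-thin}\qquad\text{and}\qquad|J|\le48k .
\]
Then $\partial T\subseteq J\cup\partial W$ has fewer than $49k$ vertices. Initially $W=V$
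and $J=\emptyset$.

If $|J|<48k$, the cops announce $\partial T\cup\{t\}$. The territory shrinks, and the
invariant is preserved because $J\cup\{t\}$ is $(t+1)$-thin. It remains to show that if
$|J|=48k$, they can restore the invariant with $|J|<48k$.

Choose $a$ by Lemma~\ref{lem:pivot}, and then $U$ by Lemma~\ref{lem:safe}. Apply
Lemma~\ref{lem:chain} to $J$ and $X=\partial U$. The sets $Y_i$ have at most $m=5k-1$
elements, so fewer than $69k$ cops can play as in Lemma~\ref{lem:sweep}. Let $T'$, $i$ and
$N$ be the outcome. Then $|N|\le10k-1$, the set $J\cup N$ is $(i+1)$-thin, and
$T'\subseteq V_{i+1}$.

In outcome~(i) the cops replace $W$ by $U$. The new set $J'=\partial T'\cap U$ lies in
$(J\cap U)\cup N$, so it is $(\min T')$-thin. Put $F=U\setminus R_a=U\cap V_{e(a)+1}$. No
edge leads from $F$ to $R_a$, so $\partial F\subseteq\partial U$. As $F\subseteq V_t$, we
get $|J\cap F|\le14(k-1)$. Therefore
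\[
 |J'|\le|J\cap R_a|+|J\cap F|+|N|\le24k+14(k-1)+10k-1<48k .
\]

In outcome~(ii) the cops keep $W$. The robber has visited a vertex of $T\setminus U$. Since
$T\subseteq W\cap V_a$ and $R_a\cap W\subseteq U$, this vertex lies in $V_{e(a)+1}$. No edge
leads from $V_{e(a)+1}$ to $R_a$, and all his paths stay within $V_a$. Hence
$T'\subseteq V_{e(a)+1}$ and $\partial T'\cap R_a=\emptyset$. The new set
$J'=\partial T'\cap W$ lies in $(J\setminus R_a)\cup N$. So it is $(\min T')$-thin, and
$|J'|\le48k-10k+10k-1<48k$.
\end{proof}

\begin{theorem}\label{thm:np}
For every constant $c\ge69$, the problem $\gap_c$ is \np-complete.
\end{theorem}

\begin{proof}
Whether $\ow(G)\le k$ can be decided in \np\ by guessing an order. By
Theorem~\ref{thm:linear}, the answer is yes if $\dagw(G)\le k$, and no if $\dagw(G)>69k$.

Bonnet~\cite[Theorem~1]{Bonnet} shows that for every fixed $\rho>1$ it is \np-hard to
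distinguish undirected graphs of tree width at most $k$ from those of tree width greater
than $\rho k$. Replacing each edge by two opposite edges gives a graph whose DAG-width is the
tree width plus one~\cite{BDHKO}. Taking $\rho=2c$ proves hardness.
\end{proof}

\section{DAG-Width and Kelly-Width}

Section~\ref{sec:np} also compares the two measures in one direction. The other direction
fails, so Kelly-width could not have served as our certificate.

\begin{theorem}\label{thm:kelly}
Every graph $G$ satisfies $\dagw(G)\le69\kw(G)$. For every $M\ge1$ there is a graph of
DAG-width at most $3M^2$ and Kelly-width greater than $M^3$.
\end{theorem}

\begin{proof}
The inequality follows from Lemma~\ref{lem:ow} and Theorem~\ref{thm:linear}.

Let $F_0$ be a single vertex. For $1\le s\le M$, the graph $F_s$ has disjoint sets
$Z,Y_1,\dots,Y_M$ of size $M^2$ and $W_1,\dots,W_M$ of size $M$, with edges from $Y_g$ to
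$W_g$ and from $W_g$ to $Z$ for every $g$. A \emph{selection} consists of one whole set $Y_g$
and one vertex from each of the other sets $Y_{g'}$. For each selection $S$ we add $M^3$
copies of $F_{s-1}$, with edges from $Z$ to the copies and from the copies to $S$.

We show that $\dagw(F_s)\le M^2+2Ms$. The cops occupy $Z$. If the robber is in a copy with
selection $S\supseteq Y_g$, they also occupy $W_g$ and $S\setminus Y_g$, which takes $2M-1$
cops. If he is then still in the copy, they release $Z$ and continue inductively. Whenever he
is outside the copies, his territory is acyclic and one further cop captures him.

Next we show that every order $\prec$ of $F_s$ has a vertex $v$ with
$|\partial U_v^\prec|\ge sM^2$. This is trivial for $s=0$. For $s\ge1$, let $z$ be the last
vertex of $Z$. If $M^3$ of its out-neighbours precede it, take $v=z$. Otherwise every
selection has a copy that lies entirely after $Z$.

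Choose $g$ so that the last vertex of $Y_g$ is as early as possible. Let $S$ consist of $Y_g$
and the last vertices of the other sets $Y_{g'}$, and take a copy for $S$ that lies after $Z$.
By induction it has a vertex $v$ such that $\partial U_v^\prec$ contains $(s-1)M^2$ vertices
of the copy. If all of $Y_g$ precedes $v$, then $Y_g\subseteq\partial U_v^\prec$. Otherwise
$U_v^\prec$ contains the last vertex of every set $Y_{g'}$. Then either
$W_1\cup\dots\cup W_M\subseteq\partial U_v^\prec$, or $U_v^\prec$ meets this union and
$Z\subseteq\partial U_v^\prec$. Each case gives $M^2$ further vertices. The graph $F_M$ is as
required.
\end{proof}

\section{Conclusion}

We showed that approximating DAG-width is \pspace-complete for small constant factors and
\np-complete for large ones. The threshold remains open. Our $\eps$ is inherited from
Theorem~\ref{thm:cfls}, the construction of Section~\ref{sec:basic} cannot give a factor above
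$2$, and we have not tried to optimise the constant $69$.

Decompositions of polynomial size require width $\Omega(k\log k)$ in general. We do not know
whether width $O(k\log k)$ always suffices. Corollary~\ref{cor:nofpt} concerns explicit DAG
decompositions, so it leaves open whether a vertex order of width $O(k)$ can be found in
fixed-parameter tractable time. It also remains open whether Kelly-width is bounded by some
function of DAG-width. By Theorem~\ref{thm:kelly}, such a function must grow at least like
$k^{3/2}$.

\end{document}
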